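# A direct proof that Fano manifolds with a 2-uniform family of rational curves are homogeneous

Claude

*Autonomous unpublished manuscript*

**Abstract.** Occhetta, Solá Conde and Watanabe proved that a Fano manifold $X$ of Picard number one is homogeneous if it has an unsplit 2-uniform dominating family of rational curves of anticanonical degree at most $2(\dim X+2)/3$. Their proof rests on the theorems of Fulton–Hansen and Zak, on Ein's classification of varieties with small dual, and on the Mok–Hong–Hwang recognition theorem. We give a short proof that uses none of these. Its main step is a count of conics, which shows that the variety of minimal rational tangents is the closure of the graph of a quadratic map.

## 1. Introduction

We work over $\mathbb C$, and $\mathbb P(V)$ is the space of lines in $V$.

Let $X$ be a Fano manifold of Picard number one. Let $\mathcal M$ be an unsplit dominating family of rational curves on $X$, that is, a proper component of $\mathrm{RatCurves}^n(X)$ whose evaluation map $q:\mathcal U\to X$ is dominant. We write its members as maps $f:\mathbb P^1\to X$ and put
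$$c=-K_X\cdot\mathcal M-2,\qquad k=\dim X-1-c .$$
The general member satisfies
$$f^*TX\cong\mathcal O(2)\oplus\mathcal O(1)^c\oplus\mathcal O^k \tag{1}$$
by [Ko, IV.2.9]. The family is *uniform* if every member does.

In that case each nonzero $\lambda\in H^0(f^*T^*X)$ is a surjection $f^*TX\to\mathcal O$. It therefore lifts $f$ to a *minimal section* $f_\lambda:\mathbb P^1\to Z=\mathbb P(T^*X)$. The family is *2-uniform* if, in addition, the splitting type of $f_\lambda^*TZ$ does not depend on $(f,\lambda)$.

**Theorem A** (the main theorem of [OSW]). *Suppose that $\mathcal M$ is 2-uniform and $-K_X\cdot\mathcal M\le 2(\dim X+2)/3$. Then $X\cong G/P$, with marked Dynkin diagram*
$$(A_1,1),\qquad (A_{n+1},2)\ \ (n\ge2),\qquad (B_2,1),\qquad (D_5,5)\quad\text{or}\quad(E_6,1).$$

The degree bound is equivalent to $c\le 2k$.

### Previous proofs

The proof in [OSW] has three stages.

1. The variety of minimal rational tangents at a general point and its dual are shown to be smooth and of equal dimension. This uses the contact structure of $Z$, results of Kebekus, Hwang, Mok and Fujita, the Fulton–Hansen theorem, and Zak's theorem on tangencies.
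2. Ein's classification [Ei, Theorem 4.5] identifies that variety.
3. The recognition theorem of Mok [Mo] and Hong–Hwang [HH] identifies $X$.

I know of no other proof of Theorem A, but the last two stages have alternatives. Ionescu and Russo [IR] derive Ein's classification from their theory of manifolds with quadratic entry locus. Other recognition results are in [HM], [OSWi] and [HN]. Fedorov [Fe] has recently classified smooth varieties with smooth dual without the bound $c\le2k$. His proof reduces to Ein's theorem, so it does not shorten the argument in our range.

### What is new

We prove Theorem A in full without quoting any of these results. The core is an elementary proof of the following form of Ein's classification, which applies directly to immersions.

**Theorem B.** *Let $\tau:M\to\mathbb P(V)$ be an immersion of a connected projective manifold, of dimension $c$ and codimension $k\geq1$, with $c\le2k$. Suppose that the second fundamental form has the same rank $r>0$ in every nonzero conormal direction at every point. Then $\tau$ is an embedding onto one of the following:*

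- *a conic in $\mathbb P^2$;*
- *the Segre variety $\mathbb P^1\times\mathbb P^{c-1}\subset\mathbb P^{2c-1}$, with $c\ge2$;*
- *the Grassmannian $\mathrm{Gr}(2,5)\subset\mathbb P^9$;*
- *the spinor tenfold $\mathrm{OG}(5,10)\subset\mathbb P^{15}$.*

The three stages simplify as follows.

1. One tangent space computation gives the hypothesis of Theorem B at *every* point of $X$ (§2). We never need to prove that the dual variety is smooth, or to know in advance that $\tau$ is injective.
2. Quadrics and Segre varieties are recognized directly. In the remaining case, a count of conics proves homogeneity before any classification takes place (§§3–4).
3. Since we have the model at every point, $X$ carries a Cartan connection, and a few lines finish the proof (§5).

Several ingredients are borrowed, and are reproved here. The link between minimal sections and conormal directions comes from [HR] and [OSW]. The self-duality on a contact locus, and projection from that locus, go back to Ein [Ei]. Lemma 2 and its use in Proposition 3(b) are due to Ilic and Landsberg [IL]. Conics obtained from pairs of lines are used in [HK] and [IR], and the symmetries of a quadratic graph are those studied in [FH]. The final flatness argument is that of Biswas and McKay [BM], following [HM].

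### Tools

Besides basic algebraic geometry, we use four textbook inputs.

- **Rational curves** [Ko]. We use the deformation theory of free rational curves, including the smoothing of two free curves that meet in a point [Ko, II.7.6]. Fano manifolds are simply connected, have very free curves through their general points, and have no nonzero holomorphic forms of positive degree.
- **Andreotti–Frankel** [Mi, §7]. A smooth affine variety of dimension $n$ has no homology in degrees above $n$.
- **Flag varieties.** We use their basic theory and the table of irreducible compact Hermitian symmetric spaces (see [LM]).
- **The Cartan connection of Tanaka and Ochiai.** This is a local construction, stated in §5.

We also use a consequence of the constant rank theorem. If a holomorphic map has constant rank, then its fibres are submanifolds, and the image of its differential is locally constant along each fibre.

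## 2. From 2-uniformity to constant rank

Let $\tau:M\to\mathbb P(V)$ be an immersion of dimension $c$ and codimension $k$. For $z\in M$, let $\hat z\in V$ be a vector over $\tau(z)$, and let $\hat T_z\subset V$ be the affine tangent space, of dimension $c+1$. These spaces form a bundle $\hat T$, with Euler sequence
$$0\to\mathcal O\to\hat T(1)\to TM\to0 .$$

The second fundamental form is the symmetric map $II:\hat T_z\times\hat T_z\to V/\hat T_z$ such that
$$w'\equiv II(\hat z',w)\pmod{\hat T_z} \tag{2}$$
for every arc $z(t)$ in $M$ and every family $w(t)\in\hat T_{z(t)}$. It satisfies $II(\hat z,\cdot)=0$. Replacing $\hat z$ by $s\hat z$ multiplies $II$ by $s^{-1}$.

A nonzero $\lambda\in V^*$ is *conormal at $z$* if it vanishes on $\hat T_z$. For such $\lambda$, put
$$II_\lambda=\lambda\circ II,\qquad A_{z,\lambda}=\ker II_\lambda\subset\hat T_z .$$
Let $N$ be the manifold of pairs $(z,[\lambda])$ with $\lambda$ conormal at $z$, and let $\psi:N\to\mathbb P(V^*)$ be the projection. Differentiating $\lambda(t)(w(t))=0$ shows that the tangent vectors $(\hat z',\lambda')$ to $N$ are given by $\lambda'|_{\hat T_z}=-II_\lambda(\hat z',\cdot)$. Hence
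$$\ker d\psi\cong A_{z,\lambda}/\mathbb C\hat z,\qquad \operatorname{im}d\psi=A_{z,\lambda}^\perp/\mathbb C\lambda . \tag{3}$$

**Proposition 1.** *Let $\mathcal M$ be 2-uniform, with $k\ge1$. Then $q$ is smooth. For every $x\in X$, the fibre $M=q^{-1}(x)$ is connected of dimension $c$, and the tangent map $\tau:M\to\mathbb P(T_xX)$ is an immersion. All the forms $II_\lambda$ have the same rank $r>0$.*

*Proof.* Let $H\subset\mathrm{Hom}(\mathbb P^1,X)$ be the space of parametrized members of $\mathcal M$. By (1), $H$ is smooth with tangent space $H^0(f^*TX)$, and $f\mapsto f(0)$ is a submersion with fibres of dimension $c+2$. The space $\mathcal U$ is the quotient of $H$ by the free action of the two-dimensional group $\mathrm{Aut}(\mathbb P^1,0)$. So $q$ is smooth and projective, of relative dimension $c$. Its fibres are connected, because its Stein factorization is étale over the simply connected $X$.

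By (1), $df$ identifies $T\mathbb P^1$ with the summand $\mathcal O(2)$. Thus $\tau([f])=[f'(0)]$ is defined everywhere on $M$. On $\{f:f(0)=x\}$, the differential of $f\mapsto f'(0)$ sends a section of $f^*TX$ vanishing at $0$ to its derivative at $0$. Its image is the fibre at $0$ of $\mathcal O(2)\oplus\mathcal O(1)^c$. So $\tau$ is an immersion, and this fibre is $\hat T_{[f]}$. The conormal covectors are therefore the values at $0$ of the nonzero $\lambda\in H^0(f^*T^*X)$.

Let $\bar H\to H$ be the $\mathbb P^{k-1}$-bundle of pairs $(f,[\lambda])$. Consider the sequence
$$0\to f^*T^*X/\mathcal O\lambda\to f_\lambda^*TZ\to f^*TX\to0 .$$
The natural map $T_{(f,[\lambda])}\bar H\to H^0(f_\lambda^*TZ)$ is the identity on the vertical part $H^0(f^*T^*X)/\mathbb C\lambda$ and on the quotient $H^0(f^*TX)$. So it is an isomorphism. Hence the differential of the evaluation $\bar H\to Z$ at $0$ has kernel $H^0(f_\lambda^*TZ(-1))$.

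This evaluation is a map between submersions over $X$, so its kernel can be computed on the fibres over $x$. There it is the quotient map by $\mathrm{Aut}(\mathbb P^1,0)$ onto $N$, followed by $\psi$. By (3),
$$h^0\big(f_\lambda^*TZ(-1)\big)=2+c-\operatorname{rank}II_\lambda .$$
By 2-uniformity, the rank is a constant $r$, independent of $x$ as well.

Suppose that $r=0$. By (2), $\hat T$ is constant on each fibre of $q$. It then descends to a subbundle $D\subset TX$ with $f^*(TX/D)\cong\mathcal O^k$. Since $\operatorname{Pic}X\cong\mathbb Z$, the line bundle $\det(TX/D)^*\subset\Omega_X^k$ is trivial. This gives a nonzero holomorphic $k$-form on $X$, which is impossible. ∎

## 3. Contact loci

In §§3–4, $\tau$ is as in Theorem B. The bound $c\le2k$ is not used until §4.

**Lemma 2** ([IL]). *Let $\sigma\mapsto Q_\sigma$ be a linear map from a vector space $S\ne0$ to the quadratic forms on a vector space $U$. If $Q_\sigma$ has rank $r>0$ for all $\sigma\neq0$, then $\dim S\le\dim U-r+1$.*

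*Proof.* The variety $\{Q_\sigma(u)\ne0\}\subset\mathbb P(S)\times\mathbb P(U)$ is smooth and affine, of dimension $\dim S+\dim U-2$. It is a fibre bundle over $\mathbb P(S)$. Its fibre $\{u\in U:u_1^2+\dots+u_r^2=1\}/\pm1$ deformation retracts onto $\mathbb{RP}^{r-1}$. The corner term of the Serre spectral sequence gives nonzero $\mathbb Z/2$-homology in degree $2(\dim S-1)+r-1$. Now apply Andreotti–Frankel. ∎

**Proposition 3.** *Let $\lambda$ be conormal at $z$, and put $A=A_{z,\lambda}$.*

(a) *There is a submanifold $F\subset M$ through $z$ that $\tau$ maps isomorphically onto $\mathbb P(A)$. At each $y\in F$, $\lambda$ is conormal and $A_{y,\lambda}=A$.*

(b) *We have $\dim A=k$, so $c+1=r+k$. The common kernel of all the forms $II_\mu$ at $z$ is $\mathbb C\hat z$.*

(c) *The projection $\pi:M\dashrightarrow\mathbb P(V/A)\cong\mathbb P^c$ is dominant.*

(d) *If $k\ge2$, then $r=2a$ is even, and $\hat T|_\ell\cong\mathcal O^{a+k}\oplus\mathcal O(-1)^a$ for every line $\ell\subset F$.*

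We call $F$ a *contact locus*, and its lines *contact lines*.

*Proof.* (a) By (3), $\psi$ has constant rank. Let $F$ be the connected component through $z$ of $\psi^{-1}([\lambda])$, viewed inside $M$. The image of $d\psi$ is constant along $F$, so $A_{y,\lambda}=A$ for all $y\in F$. Thus $\tau$ immerses the compact manifold $F$ in $\mathbb P(A)$, and the two have the same dimension by (3). Such an immersion is a covering, hence an isomorphism.

(b) We have $\dim A=c+1-r$. Let $A_0\supset\mathbb C\hat z$ be the common kernel. Lemma 2, applied to the forms $II_\mu$ on $\hat T_z/A_0$, gives
$$k\le\dim A-\dim A_0+1 .$$
So it suffices to prove $\dim A\le k$.

On $F$, the bundle $E=\hat T/A$ has rank $r$. It is a subbundle of the trivial bundle with fibre $W=\ker\lambda/A$, and $\dim W=r+k-1$. The form $II_\lambda$ is nondegenerate on $E_y$. Its inverse
$$Q_{\hat y}\in S^2E_y\subset S^2W$$
is holomorphic and homogeneous of degree one in $\hat y\in A\setminus0$, hence linear in $\hat y$. It is a quadratic form of rank $r$ on $W^*$. Lemma 2 gives $\dim A\le k$.

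(c) Every nonzero $w\in W$ lies in some $E_y$. Otherwise the images of the $Q_{\hat y}$ in $S^2(W/\mathbb Cw)$ would still have rank $r$, and Lemma 2 would give $k\le k-1$.

Take an arc through such a $y$ with velocity $w$ modulo $A$. Along it, $\pi$ tends to $[w]$. So the irreducible variety $\overline{\pi(M)}$ contains the hyperplane $\mathbb P(W)$. It is not contained in that hyperplane, because $II_\lambda\ne0$. Hence it is all of $\mathbb P(V/A)$.

(d) The form $Q$ gives $E^*\cong E(1)$. The summands of $E|_\ell$ have degree at most $0$, since $E$ lies in a trivial bundle. These two facts force $E|_\ell\cong\mathcal O^a\oplus\mathcal O(-1)^a$. Finally, a linear projection $V\to A$ splits $\hat T|_F$ as $\mathcal O^k\oplus E$. ∎

## 4. Proof of Theorem B

Put $C=\tau(M)$. It spans $\mathbb P(V)$, since no $II_\lambda$ vanishes. It suffices to identify $C$: once $C$ is known to be smooth and simply connected, $\tau:M\to C$ is a covering and hence an isomorphism.

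### 4.1. Codimension one

If $k=1$, then $r=c\le2$. So $II$ is a nondegenerate form on $TM$ with values in the normal line bundle. That bundle has class $K_M+(c+2)h$, where $h$ is the hyperplane class. Taking determinants gives
$$-2K_M=c\big(K_M+(c+2)h\big),$$
so $K_M\equiv-ch$. By adjunction, a general curve section of $M$ has $2g-2=-h^c$, so $h^c=2$. Thus $C$ is a quadric. It is not a cone, because $II$ is nondegenerate. So $C$ is a conic or $\mathbb P^1\times\mathbb P^1$.

### 4.2. A dichotomy

From now on $k\ge2$. Proposition 3 and the bound $c\le 2k$ give
$$c+1=2a+k,\qquad \dim V=2(a+k),\qquad 2a\le k+1 . \tag{4}$$
In particular $a<k$. By Proposition 3(d) and the Euler sequence, contact lines are free and have anticanonical degree $a+k$. Put
$$L_z=\bigcup_\lambda A_{z,\lambda}=\{v\in\hat T_z:\ II(v,\cdot):\hat T_z\to V/\hat T_z\text{ is not surjective}\}.$$
This is the cone over the union of the contact lines through $z$. In particular $II(v,v)=0$ for $v\in L_z$. We distinguish two cases, according to whether $II(L_z,L_z)=0$ for all $z$.

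### 4.3. First case: $II(L_z,L_z)=0$ for all $z$

**Step 1: $L_z$ is a vector space of dimension $a+k$.** Let $L$ be its span, and let $L^\lambda\subset\hat T_z$ be the orthogonal of $L$ for $II_\lambda$. Then
$$A_{z,\lambda}\subset L\subset L^\lambda,\qquad \dim L^\lambda=2(a+k)-\dim L .$$
Let $[\lambda]$ run over a line in $\mathbb P(\hat T_z^\perp)$. The spaces $L^\lambda/L$ form a subbundle $R$ of a trivial bundle, and $II_\lambda$ gives $R\cong R^*(1)$. Hence $0\ge\deg R=\frac12\operatorname{rank}R$. So $R=0$ and $\dim L=a+k$.

For $v\in L$, the map $II(v,\cdot)$ factors through $\hat T_z/L$, which has dimension $a<k$. So it is not surjective, and $L=L_z$.

**Step 2: $L_z$ is constant along each contact line $\ell$.** Let $z\in\ell$. The germ $\tau(M,z)$ contains the germ of every line of $\mathbb P(L_z)$ through $\tau(z)$, hence the germ of $\mathbb P(L_z)$. So $L_z\subset\hat T_y$ for all $y\in\ell$ near $z$, and therefore for all $y\in\ell$. This says that $L_z\subset H^0(\ell,\hat T)$. Both spaces have dimension $a+k$, so they are equal.

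**Step 3: $C$ is a Segre variety.** Consider the holomorphic map
$$\phi:M\to\mathrm{Gr}(a+k,V),\qquad z\mapsto L_z .$$
For $v\in\hat T_z$, the homomorphism $d\phi(v):L_z\to V/L_z$ sends $\hat z$ to $v\bmod L_z$. By Step 2 it is zero when $v\in L_z$. So $\phi$ has constant rank $a$, and no nonzero element of $I_z=\operatorname{im}d\phi_z$ kills $\hat z$.

By constant rank, $I_y=I_z$ for all $y$ on contact lines through $z$. The corresponding vectors $\hat y$ exhaust $L_z\setminus0$. So every nonzero element of $I_z$ is injective, and by (4) it is an isomorphism $L_z\to V/L_z$. Every pencil of square matrices contains a singular one. Therefore $a=1$, and $\dim L_z=k+1=c$.

Let $B$ be the normalization of the curve $\phi(M)$, and let $\mathcal L$ be the tautological bundle on $B$. We have shown that the derivative $TB\otimes\mathcal L\to V/\mathcal L$ is an isomorphism. Thus
$$c\deg TB=-2\deg\mathcal L>0,$$
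so $B=\mathbb P^1$ and $\deg\mathcal L=-c$. A trivial summand of $\mathcal L$ would have zero derivative, so $\mathcal L\cong\mathcal O(-1)^c$.

Hence $\mathcal L_t$ has a basis $u_i+tw_i$, $1\le i\le c$. Because the derivative is an isomorphism, the $u_i$ and $w_i$ together form a basis of $V$. So $C=\bigcup_t\mathbb P(\mathcal L_t)$ is the Segre variety $\mathbb P^1\times\mathbb P^{c-1}$.

### 4.4. Second case: $II(v_1,v_2)\ne0$ for some $z$ and some $v_1,v_2\in L_z$

A *conic* will mean a map $\gamma:\mathbb P^1\to M$ such that $\tau\circ\gamma$ parametrizes a smooth plane conic. We lift $\tau\circ\gamma$ to a $V$-valued quadratic polynomial $\hat\gamma(t)$.

**Step 1: $c=2k$, and there is a very free conic.** The vectors $\hat z,v_1,v_2$ are independent, because $II(v_i,v_i)=0$ and $II(\hat z,\cdot)=0$. Let $\ell_1,\ell_2$ be the contact lines through $z$ in the directions $v_1,v_2$. By (2), $v_2\notin\hat T_y$ for general $y\in\ell_1$.

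Both lines are free, so $\ell_1\cup\ell_2$ deforms to a conic $\gamma$, with $\deg\gamma^*\hat T=-2a$. By openness, we can choose $\gamma$ so that its span $\langle\hat\gamma,\hat\gamma',\hat\gamma''\rangle$ is not contained in $\hat T_{\gamma(t)}$ for general $t$. Put
$$J=H^0(\gamma^*\hat T)=\bigcap_t\hat T_{\gamma(t)} .$$
For general $t$ we then have $\hat\gamma(t)\notin J$ and $II(\hat\gamma',\hat\gamma')\ne0$.

The second condition gives $\hat\gamma'\notin L_{\gamma(t)}$. So $II(\hat\gamma',\cdot)$ is surjective, and its kernel has dimension $2a$. By (2), this kernel contains $J\oplus\mathbb C\hat\gamma(t)$. With (4) we obtain
$$\dim J\le2a-1\le k .$$

On the other hand, $\gamma^*\hat T$ lies in a trivial bundle and has rank $2a+k$ and degree $-2a$. So it has at least $k$ trivial summands, and $\dim J\geq k$. Equality must hold throughout:
$$2a=k+1,\qquad c=2k,\qquad \gamma^*\hat T\cong\mathcal O^k\oplus\mathcal O(-1)^{k+1}.$$
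By the Euler sequence, $\gamma^*TM$ is the quotient of $\mathcal O(2)^k\oplus\mathcal O(1)^{k+1}$ by $\mathcal O$. It is therefore ample, of degree $3k+1$.

**Step 2: $C$ is the closure of a quadratic graph.** Consider the space of all conics with $\gamma^*TM$ ample of degree $3k+1$. On it, the map $\gamma\mapsto(\gamma(0),\gamma(\infty))$ is smooth, with fibres of dimension $3k+1-c=k+1$. Its image is a dense open set $\Omega\subset M\times M$.

Fix a general $y\in M$ and any $\lambda$ conormal at $y$. Let $F\cong\mathbb P(A)$ be the contact locus through $y$. By Proposition 3(c), we can choose $x\in M$ such that $(x,y)\in\Omega$, $\lambda(\hat x)=1$, and $\pi$ is étale at $x$. Then
$$V=\mathbb C\hat x\oplus U\oplus A,\qquad U=\hat T_x\cap\ker\lambda .$$
In the affine chart $\lambda=1$, the germ $\tau(M,x)$ is the graph $\{\hat x+u+g(u)\}$ of a holomorphic germ $g:(U,0)\to A$.

The conics in our space with $\gamma(0)=x$ and $\gamma(\infty)\in F$ form a nonempty variety of dimension
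$$(k+1)+(k-1)=c=\dim U .$$
Write such a conic as $\hat\gamma(t)=\hat x+tu+t^2w$. Then $w\in A$. Also $u$ lies in $\hat T_x$ and in $\hat T_{\gamma(\infty)}\subset\ker\lambda$, so $u\in U$. Hence
$$g(tu)=t^2w\quad\text{for small }t. \tag{5}$$
In particular $u$ determines $w$. It then determines $\gamma$, since $\tau$ is injective near $x$. By the dimension count, the vectors $u$ that occur are Zariski dense in $U$. So (5) forces every Taylor term of $g$ of degree other than two to vanish.

Thus $g$ is a quadratic map. Its graph is closed and irreducible of dimension $c$ in the chart, so it equals $C\setminus\{\lambda=0\}$.

**Step 3: $C$ is homogeneous.** Let $G'$ be the identity component of the group of projective automorphisms of $C$. Write $g(\cdot,\cdot)$ for the polarization of $g$. For $u_0\in U$, the linear map
$$(s,u,w)\mapsto\big(s,\ u+su_0,\ w+2g(u_0,u)+s\,g(u_0)\big)$$
of $\mathbb C\hat x\oplus U\oplus A$ preserves the graph. These maps act transitively on it. So $G'$ has an open orbit in $C$, and this orbit contains $C\setminus\{\lambda=0\}$ for every $\lambda$ conormal at a general point.

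A point $[v]\in C$ outside the open orbit would therefore satisfy $v\in\hat T_y$ for all general $y$. By (2), $II(\cdot,v)=0$ at such $y$. Proposition 3(b) then gives $[v]=\tau(y)$ for all general $y$, which is absurd. So $G'$ acts transitively on $C$.

**Step 4: identification.** The radical of $G'$ has a fixed point on $C$ and is normal, so it acts trivially. Thus $G'$ is semisimple and $C=G'/P'$ is a flag variety. In particular $M\cong C$. Since $C$ spans $\mathbb P(V)$, the representation $V$ is irreducible, and $V^*=H^0(C,\mathcal O(1))$ by Borel–Weil.

Take $P'$ to be the stabilizer of $x$. The maps $(s,u,w)\mapsto(s,tu,t^2w)$ lie in $P'$ and act on $T_xC$ by the scalar $t$. They act by $t^{-1}$ on the nilradical of $\operatorname{Lie}P'$, which is dual to $T_xC$. So this nilradical is abelian, and $C$ is Hermitian symmetric.

If $C$ were a product of factors of dimensions $c_1,c_2\ge1$, we would have
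$$3k+1=\dim V\ge(c_1+1)(c_2+1)\ge2c=4k,$$
contrary to $k\ge2$. So $C$ is irreducible. It contains a line, so $\mathcal O(1)$ generates its Picard group, and its Fano index is $a+k=\frac12\dim V$. The irreducible spaces are as follows.

| $C$ | index | $h^0(\mathcal O(1))$ |
|---|---|---|
| $\mathrm{Gr}(j,n)$ | $n$ | $\binom nj$ |
| $Q^n$, $n\ge3$ | $n$ | $n+2$ |
| $\mathrm{LG}(n,2n)$, $n\ge3$ | $n+1$ | $\binom{2n}{n}-\binom{2n}{n-2}$ |
| $\mathrm{OG}(n,2n)$, $n\ge5$ | $2n-2$ | $2^{n-1}$ |
| $E_6/P_1$ | $12$ | $27$ |
| $E_7/P_7$ | $18$ | $56$ |

The last column is twice the index only for $\mathrm{Gr}(2,5)\cong\mathrm{Gr}(3,5)$ and for $\mathrm{OG}(5,10)$. This proves Theorem B. ∎

## 5. Proof of Theorem A

If $k=0$, the bound $c\le2k$ gives $\dim X=1$, so $X=\mathbb P^1$.

Let $k\ge1$. By Proposition 1 and Theorem B, the tangent map embeds $\mathcal U$ in $\mathbb P(TX)$ as a smooth family of subvarieties $C_x\subset\mathbb P(T_xX)$. The varieties in Theorem B are distinguished by $(c,k)$. So every $C_x$ is projectively equivalent to one fixed model $C_0$.

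Each model corresponds to a graded simple Lie algebra $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$.

| $C_0\subset\mathbb P(\mathfrak g_{-1})$ | $\mathfrak g_0$ | $\mathfrak g_{-1}$ | marked diagram |
|---|---|---|---|
| conic | $\mathbb C\oplus\mathfrak{so}_3$ | $\mathbb C^3$ | $(B_2,1)$ |
| $\mathbb P^1\times\mathbb P^{c-1}$ | $\mathbb C\oplus\mathfrak{sl}_2\oplus\mathfrak{sl}_c$ | $\mathbb C^2\otimes\mathbb C^c$ | $(A_{c+1},2)$ |
| $\mathrm{Gr}(2,5)$ | $\mathbb C\oplus\mathfrak{sl}_5$ | $\Lambda^2\mathbb C^5$ | $(D_5,5)$ |
| $\mathrm{OG}(5,10)$ | $\mathbb C\oplus\mathfrak{so}_{10}$ | half-spin | $(E_6,1)$ |

Let $G$ be the adjoint group of $\mathfrak g$. Let $P$ be the parabolic subgroup with Lie algebra $\mathfrak g_0\oplus\mathfrak g_1$, and let $G_0$ be its Levi factor. In each row $\mathfrak g_0=\mathbb C\oplus\mathfrak{aut}(C_0)$. So $G_0$ is the identity component of the stabilizer $\Gamma\subset GL(\mathfrak g_{-1})$ of $C_0$.

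In a local frame of $TX$, the family $C_x$ is a holomorphic map into the orbit $GL(\mathfrak g_{-1})/\Gamma$ in the Hilbert scheme. It lifts locally to $GL(\mathfrak g_{-1})$. Hence the frames $\mathfrak g_{-1}\to T_xX$ that carry $C_0$ to $C_x$ form a holomorphic principal $\Gamma$-bundle. Since $X$ is simply connected, a connected component of this bundle is a $G_0$-structure on all of $X$.

We now use the classical prolongation theorem of Tanaka and Ochiai. See [ČS, Theorem 3.1.14 and §4.1] or [ČSc], and [HN] for the holomorphic setting.

> Let $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$ be a graded complex simple Lie algebra, with $G/P$ not a projective space. Every holomorphic $G_0$-structure on a complex manifold determines a holomorphic Cartan connection of type $(G,P)$.

Such a connection consists of a principal $P$-bundle $\mathcal G\to X$ and a $P$-equivariant $\mathfrak g$-valued one-form $\omega$ on $\mathcal G$. The form restricts to the Maurer–Cartan form on the fibres and is an isomorphism on every tangent space. The theorem is local and makes no claim about flatness or homogeneity. For the conic it gives Cartan's conformal connection.

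The form $\omega$ extends to a holomorphic principal connection on $\mathcal G\times_PG$. The adjoint bundle $\mathcal A$ of this $G$-bundle thus has a holomorphic connection, so it is trivial on every rational curve. The curvature is a section of $\Omega_X^2\otimes\mathcal A$. On a very free curve this bundle is a sum of negative line bundles. Very free curves cover a dense subset of $X$, so the curvature vanishes.

Since $X$ is simply connected, parallel transport trivializes $\mathcal G\times_PG$. This gives a $P$-equivariant map $\mathcal G\to G$ that pulls the Maurer–Cartan form back to $\omega$. The map is a local biholomorphism, and so is the induced map $X\to G/P$. As $X$ is compact and $G/P$ is simply connected, $X\cong G/P$. ∎
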